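\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lS}{\lambda_{\mathrm{STATS}}}
\newcommand{\lA}{\lambda_{\mathrm{ALG}}}
\newcommand{\lM}{\lambda_{\mathrm{MCMC}}}

\begin{document}

\title[The MCMC threshold of sparse tensor PCA]{The MCMC threshold of sparse tensor PCA:\\ all sparsities, all temperatures,\\ and the geometric rule up to constants}
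\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In sparse tensor PCA, a hidden $k$-subset of $[p]$ must be recovered from a noisy rank-one tensor of order $t$. Chen, Sheehan and Zadik put forward a ``geometric rule'', $\lM\lS\approx\lA^2$, for the signal strength at which local Markov chains solve this task. Their lower bound needs a low temperature and a sparsity below a fixed power of $p$, and it is a logarithmic factor away from their upper bound.

We determine the threshold up to constant factors for every $t\ge2$ and every $\omega(1)=k=o(p)$. Above it, the Metropolis chain at a suitable temperature recovers the signal in polynomial time from every initial state. Below it, at every temperature, every local chain needs super-polynomial time from an initialization that is independent of the signal. The geometric rule turns out to hold with no logarithmic correction. For $k\gg\sqrt{p\log p}$ we also find the sharp constant at each inverse temperature up to a small multiple of $\lS$. For $k\le p^{1/3-c}$ and inverse temperatures $O(\lS)$, we prove the lower bound from a uniformly random initialization as well.
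\end{abstract}

\maketitle

\section{Introduction}

Markov Chain Monte Carlo (MCMC) methods are a standard way of computing Bayesian estimators, but there are few high-dimensional models in which we know how much signal they need. The answer can be far above the threshold of the best polynomial-time algorithms. Such \emph{local-to-computational gaps} have been found in tensor PCA \cite{BGJ20} and in the planted clique problem \cite{CMZ25}.

This paper concerns sparse tensor PCA. A uniformly random $k$-subset $v$ of $[p]$ is hidden, and for a fixed integer $t\ge2$ one observes
\[
Y=\frac{\lambda}{k^{t/2}}\one_v^{\otimes t}+W,
\]
where $\lambda>0$ and $W$ has i.i.d.\ $N(0,1)$ entries, independent of $v$. Up to logarithmic factors, recovery is possible from $\lS\approx\sqrt k$ on \cite{NZ20}. It is believed to be possible in polynomial time only from $\lA\approx\min\{k^{t/2},p^{(t-1)/2}k^{1-t/2}\}$ on \cite{LZ22}.

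Chen, Sheehan and Zadik \cite{CSZ24} studied the chains that move among $k$-subsets by swapping one element at a time. They identified the scale $\lM\approx\min\{k^{t-1/2},p^{t-1}k^{3/2-t}\}$ and observed that $\lS,\lA,\lM$ are in geometric progression, which they named the \emph{geometric rule}. Their positive result holds for all $k=o(p)$. Their negative result rests on a second moment computation. It needs a low temperature, and it needs $k\le p^{\alpha_0}$ for a small $\alpha_0$ if $t=2$, or $k=o(p^{(t-2)/(t+2)})$ if $t\ge3$. For $t\le6$, in particular, it never reaches the second term of the minimum. Two questions remain.
\begin{quote}\centering
Does the geometric rule hold for every sparsity, if any temperature is allowed?\\
How exact is it, and why should it hold?
\end{quote}

\subsection{Contributions}
We find the order of the MCMC threshold for all $t\ge2$ and all $\omega(1)=k=o(p)$ (Corollary~\ref{cor:main}). The general formula is \eqref{eq:thresholds}. In the two main regimes it reads as follows, where $c>0$ is any constant.
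\begin{center}\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|ccc}
&$\lS$&$\lA$&$\lM$\\\hline
$k\le p^{1/2-c}$&$\sqrt{k\log p}$&$k^{t/2}\sqrt{\log p}$&$k^{t-1/2}\sqrt{\log p}$\\
$k\ge\sqrt{p\log p}$&$\sqrt{k\log(p/k)}$&$p^{(t-1)/2}k^{1-t/2}$&$p^{t-1}k^{3/2-t}/\sqrt{\log(p/k)}$
\end{tabular}
\end{center}

Our negative result (Theorem~\ref{thm:neg}) has no restriction on the sparsity or the temperature. In the first row it also gains a factor $\log p$ over \cite{CSZ24}. Our positive result (Theorem~\ref{thm:pos}) gains a factor $\sqrt{\log p\cdot\log(p/k)}$ in the second row.

The proofs explain the rule. At inverse temperature $\beta\lesssim\lS$, the chain succeeds when $\beta\lambda\gtrsim\lA^2$. The noise landscape freezes when $\beta$ is of order $\lS$, and further cooling does not strengthen its response to the signal. So the best threshold is $\lA^2/\lS$.

We prove two refinements. Theorem~\ref{thm:sharp} gives the exact critical value of $\beta\lambda$ when $k\gg\sqrt{p\log p}$. Theorem~\ref{thm:cold} gives the lower bound from a uniformly random initial state when $k\le p^{1/3-c}$ and $\beta=O(\lS)$. We do not settle the uniform initialization for all $k$ and $\beta$; see Remark~\ref{rem:open}.

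\subsection{Asymptotic Notation}
Throughout, $t\ge2$ is fixed, $p\to\infty$, and $\omega(1)=k=o(p)$. Other parameters may depend on $p$. Inequalities are asserted for large $p$, and ``w.h.p.'' means with probability $1-o(1)$. We write
\[
\rho=k/p,\qquad L=\log(p/k),\qquad \ell_0=k^2/p,
\]
and we abbreviate $A\cup\{j\}$ to $A+j$ and $A\setminus\{j\}$ to $A-j$.

\section{Main Results}

\subsection{The model}
Let $\X$ be the family of $k$-subsets of $[p]$, so that $\log|\X|\le2kL$. Two such sets are adjacent in the Johnson graph if they share $k-1$ elements. For any $A\subseteq[p]$, we call $\ell(A)=|A\cap v|$ the \emph{level} of $A$ and put $G(A)=k^{-t/2}\sum_{I\in A^t}W_I$. The Hamiltonian is
\[
H(x)=k^{-t/2}\langle Y,\one_x^{\otimes t}\rangle=G(x)+V(\ell(x)),\qquad V(\ell)=\lambda(\ell/k)^t,\qquad x\in\X .
\]
For $0<\beta<\infty$, let $\pi_\beta\propto e^{\beta H}$ and $\pi^0_\beta\propto e^{\beta G}$. The measure $\pi_\beta^0$ is independent of $v$.

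A \emph{local chain} is a Markov chain with stationary law $\pi_\beta$ that either stays put or moves to an adjacent state at each step. The \emph{Metropolis chain} is the local chain that proposes a uniform neighbor $x'$ of $x$ and accepts it with probability $\min\{1,\pi_\beta(x')/\pi_\beta(x)\}$. For $\beta=\infty$, a local chain is any walk on the Johnson graph that never decreases $H$, and $\pi^0_\infty$ is the point mass at the maximizer of $G$.

A random $k$-set has mean level $\ell_0$. Let $\ell_1$ be the least integer $\ell\ge e\ell_0$ with $\ell\log(\ell/\ell_0)\ge\log p$. Up to a constant, this is the highest level that polynomially many random guesses achieve. Put $\Lambda=\log(\ell_1/\ell_0)\ge1$ and define
\begin{equation}\label{eq:thresholds}
\lS=\sqrt{kL},\qquad \lA^2=\frac{k^t\Lambda}{\ell_1^{\,t-1}},\qquad \lM=\frac{\lA^2}{\lS}.
\end{equation}
If $k\le p^{1/2-c}$, then $\ell_1=O(1)$ and $\Lambda=\Theta(\log p)$. If $k\ge\sqrt{p\log p}$, then $\ell_1=\lceil e\ell_0\rceil$. This gives the table above.

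The logarithms in \eqref{eq:thresholds} are the natural ones. The threshold for approximate recovery has order $\lS$ \cite{NZ20}. In the first regime, $\lA$ is the scale at which thresholding the diagonal of $Y$ succeeds. In the second, it is the scale at which the signal moves a row sum of $Y$ by one standard deviation. No claim of computational hardness is used below.

We say that a chain \emph{recovers} $v$ when it reaches
\[
\Rec=\bigl\{x\in\X:\ |x\setminus v|<p\,e^{-\sqrt{p/k}}\bigr\}.
\]
If $k\le p/\log^2p$, then $\Rec=\{v\}$. In all cases, every $x\in\Rec$ has level $(1-o(1))k$.

\subsection{The positive result}

\begin{theorem}[Positive Result]\label{thm:pos}
Suppose that $\beta\le\lS/(100t)$ and $\beta\lambda\ge e^{4t}\lA^2$. Then w.h.p.\ over $Y$ the following holds. For every initial state and every integer $T\ge(1+\beta\lambda)p^{16}$, the state of the Metropolis chain at a uniform time in $\{0,\dots,T-1\}$ lies in $\Rec$ with probability $1-o(1)$.
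\end{theorem}

\subsection{The negative result}

\begin{theorem}[Negative Result]\label{thm:neg}
Let $1\le\ell\le k$ be an integer with $\ell/\ell_0\to\infty$, and suppose that
\[
\lambda=o\left(\frac{k^t\log(\ell/\ell_0)}{\ell^{\,t-1}\,\lS}\right).
\]
Let $\beta\in(0,\infty]$ be arbitrary. Then any local chain started from $\pi^0_\beta$ stays below level $\ell$ for $\exp(\frac14\ell\log(\ell/\ell_0))$ steps, w.h.p.\ over $(v,W)$ and the trajectory.
\end{theorem}

\begin{corollary}[The MCMC Threshold]\label{cor:main}
Let $t\ge2$ and $\omega(1)=k=o(p)$.
\begin{enumerate}
\item If $\lambda\ge100te^{4t}\lM$, then for a suitable $\beta$ the Metropolis chain w.h.p.\ recovers $v$ in polynomial time from every initial state.
\item If $\lambda=o(\lM)$, then for every $\beta\in(0,\infty]$, every local chain started from $\pi^0_\beta$ w.h.p.\ stays at level $o(k)$ for $p^{\omega(1)}$ steps.
\end{enumerate}
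\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{thm:pos} with $\beta=e^{4t}\lA^2/\lambda$. For (2), note that $kL/\log p\to\infty$. So for each fixed $\eps>0$ the integer $\lceil\eps k\rceil$ meets both conditions defining $\ell_1$, and $\ell_1=o(k)$. Apply Theorem~\ref{thm:neg} with $\ell/\ell_1\to\infty$ slowly enough.
\end{proof}

\begin{remark}[The Gaussian planted clique]
For $t=2$ and $\lambda=\Theta(k)$, the model is a Gaussian analogue of planted clique. The transition is then at $k=\Theta(p^{2/3}/(\log p)^{1/3})$. The exponent $2/3$ agrees with the first moment prediction of Gamarnik and Zadik \cite{GZ24} for planted clique itself.
\end{remark}

\subsection{The sharp constant}

\begin{theorem}[Sharp Threshold at a Given Temperature]\label{thm:sharp}
Suppose that $k=\omega(\sqrt{p\log p})$ and $\beta\le\lS/(100t)$. Fix $\eps\in(0,1)$ and let
\[
\lambda_c^2=\frac{k\,(p/k)^{t-1}}{e\,t(t-1)}.
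\]
\begin{enumerate}
\item If $\beta\lambda\ge(1+\eps)\lambda_c^2$, then the conclusion of Theorem~\ref{thm:pos} holds.
\item If $\beta\lambda\le(1-\eps)\lambda_c^2$, then any local chain, started from $\pi_\beta$ conditioned on level $\lceil e^{1/(t-1)}\ell_0\rceil$, w.h.p.\ stays at level $O(\ell_0)$ for $e^{\Omega(\ell_0)}$ steps.
\end{enumerate}
\end{theorem}

For $t=2$ we get $\lambda_c^2=p/(2e)$. After symmetrizing $Y$, this is exactly the message passing threshold of Hajek, Wu and Xu \cite{HWX18}.

\subsection{Uniform initialization}

\begin{theorem}[Negative Result from a Uniform Start]\label{thm:cold}
Suppose that $(1+\beta\lS)k^2/p\le p^{-c}$ for a constant $c>0$, and that $\beta\lambda=o(\lA^2)$. Then the Metropolis chain with a uniformly random initial state w.h.p.\ stays at level $o(k)$ for $p^{\omega(1)}$ steps. In particular, this holds if $k\le p^{1/3-c}$, $\beta=O(\lS)$ and $\lambda=o(\lM)$.
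\end{theorem}

\begin{remark}[What remains open]\label{rem:open}
The initial law in Theorem~\ref{thm:neg} carries no information about $v$, but it depends on $W$. Outside the range of Theorem~\ref{thm:cold}, we do not prove failure from the uniform law. We also do not determine the best constant once $\beta$ is optimized.
\end{remark}

\section{Further Comparison with Previous Work}

\subsection{Comparison with \cite{CSZ24}, \cite{BWZ23} and \cite{GJS21}}
For $t=2$, barriers in parts of the conjecturally hard regime were proved in \cite{BWZ23}, and in \cite{GJS21} for $k$ proportional to $p$. When $\beta\lambda\ll\lA^2$, an entropic barrier follows from symmetry alone \cite{BWZ23,BEH+22}; this is the estimate \eqref{eq:entropic} below. At low temperature, \cite{BWZ23,CSZ24} locate the maximum of $G$ very precisely by the second moment method, and this is the source of their restrictions.

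We never locate the maximum. We bound instead how strongly the maximizer responds to an external field. Our argument needs a single-site form of the ``flatness'' used in \cite{GZ24,CSZ24}, which we derive from Gaussian comparison. The translation argument that follows is in the spirit of anti-concentration bounds for Gaussian maxima \cite{CCK15}.

The positive result of \cite{CSZ24} builds ascending paths, so the signal must dominate the noise in single swaps. Our Proposition~\ref{prop:large} is a variant of that argument. The gain comes from Proposition~\ref{prop:small}, which applies when the noise in a swap is much larger than the signal. Their result covers arbitrarily low temperatures, and Theorem~\ref{thm:pos} does not.

\subsection{Comparison with \cite{LMRRW24} and \cite{RW25}}
We use the idea of locally stationary distributions, due to Liu, Mohanty, Raghavendra, Rajaraman and Wu \cite{LMRRW24}. Lemma~\ref{lem:balance} is a discrete-time version of their basic estimate. For the dense spiked Wigner model, Rajaraman and Wu \cite{RW25} relate Glauber dynamics to message passing, using mixing of the model without a spike. For $t=2$, mixing results of that kind on $k$-subsets appear in \cite{KSTZ26}. We use no mixing theorem. Its role is played by the entropy bound of Lemma~\ref{lem:entropy}, which holds for all $t$.

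\subsection{Comparison with \cite{LSTZ25} and \cite{DS26}}
Local methods can reach the algorithmic threshold by enlarging the state space \cite{LSTZ25} or, in dense tensor PCA, by annealing and averaging the trajectory \cite{DS26}. Such methods are not local chains in our sense. In dense tensor PCA, failure from a uniform start is a conjecture of \cite{BGJ20} that \cite{DS26} reports as open. Theorem~\ref{thm:cold} proves part of its sparse analogue. The underlying principle, that dissipation limits the response to a change of transition rates, is known in stochastic thermodynamics \cite{PAE24}.

\section{Proofs of the Positive Results}

\subsection{Notation and proof strategy}
By symmetry we may regard $v$ as fixed. For $|A|\le k-1$ and $j\notin A$, define the local field $g_j(A)=G(A+j)-G(A)$. It is $k^{-t/2}$ times the sum of the $W_I$ over the $I\in(A+j)^t$ that contain $j$. For $j\notin A\cup A'$,
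\[
\mathrm{Cov}\bigl(g_j(A),g_j(A')\bigr)=\kappa(|A\cap A'|),\qquad \kappa(m)=\frac{(m+1)^t-m^t}{k^t}.
\]
The pairs $(g_j(A),g_j(A'))$ are independent over $j\notin A\cup A'$. We have $\sigma^2:=\kappa(k-1)\in[1/k,t/k]$, and $0\le\kappa(m+1)-\kappa(m)\le t^2/k^2$ for $m\le k-2$. The letters $y,y'$ always denote $(k-1)$-sets.

In this section $\beta\le\lS/(100t)$. With $b=\beta\sigma$, this gives
\begin{equation}\label{eq:theta}
tb^2\le\theta:=\beta^2t^2/k\le10^{-4}L.
\end{equation}
Consider $n$ fields at distinct sites, either all of the form $g_a(x-a)$ for one $x\in\X$, or all of the form $g_i(y)$ for one $y$. Each entry of $W$ occurs in at most $t$ of them, so their sum has variance at most $tn\sigma^2$. Hence, for $u>0$,
\begin{equation}\label{eq:tail}
\P\bigl(\beta g\ge u\text{ for each of these $n$ fields }g\bigr)\le e^{-nu^2/(2tb^2)}\le e^{-5000\,nu^2/L}.
\end{equation}

For a measure $\nu$ on $\X$, let $\nu_\ell$ be the mass of level $\ell$. Put
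\begin{equation}\label{eq:w}
w_\ell=\beta\bigl(V(\ell+1)-V(\ell)\bigr)\ge\beta\lambda(\ell+1)^{t-1}/k^t .
\end{equation}
Without noise, the ratio of the Gibbs masses of levels $\ell+1$ and $\ell=o(k)$ would be about $e^{w_\ell}\ell_0/(\ell+1)$. We show that the time-averaged law of the chain has essentially this ratio or a larger one. The danger is that the chain stays among states where the fields on $v$ are unusually low. To exclude this, we show that such states have little weight, while the time-averaged law has nearly maximal free energy.

\subsection{Local balance}

\begin{definition}
A probability measure $\nu$ on $\X$ is \emph{balanced at level} $\ell<k$ if $\nu_\ell>0$ and there are numbers $c_y\ge0$ such that
\[
\sum_{y:\,\ell(y)=\ell}e_y\le p^{-2}\nu_\ell,\qquad\text{where}\quad e_y=\sum_{j\notin y}\bigl|\nu(y+j)-c_y\pi_\beta(y+j)\bigr|.
\]
\end{definition}

\begin{lemma}\label{lem:balance}
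W.h.p., for every initial state and every $T\ge(1+\beta\lambda)p^{16}$, the law $\nu$ of the Metropolis chain at a uniform time in $\{0,\dots,T-1\}$ is balanced at each level $\ell<k$ with $\nu_\ell\ge p^{-3}$.
\end{lemma}

\begin{proof}
Let $\pi=\pi_\beta$, let $P$ be the kernel, and let $\mu_s$ be the law at time $s$. W.h.p.\ $\max_\X|G|\le3\sqrt{kL}$, and then $\KL(\mu_0\|\pi)\le\log(1/\min\pi)\le\beta\lambda+p$. By reversibility, the relative entropy of $\mu_s(x)P(x,x')$ with respect to $\mu_{s+1}(x')P(x',x)$ equals $\KL(\mu_s\|\pi)-\KL(\mu_{s+1}\|\pi)$. Pinsker's inequality and averaging over $s$ give
\[
\sum_{x,x'}\bigl|\nu(x)P(x,x')-\nu(x')P(x',x)\bigr|\le\sqrt{2(\beta\lambda+p)/T}+2/T\le p^{-7}.
\]
With $f=\nu/\pi$, the term of an adjacent pair is $\min\{\pi(x),\pi(x')\}|f(x)-f(x')|/(k(p-k))$. Let $c_y$ be the $\pi$-average of $f$ over the states containing $y$. For $x\supset y$,
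\[
|\nu(x)-c_y\pi(x)|\le\sum_{x'\supset y}\frac{\pi(x)\pi(x')}{\sum_{x''\supset y}\pi(x'')}|f(x)-f(x')|\le\sum_{x'\supset y}\min\{\pi(x),\pi(x')\}|f(x)-f(x')|.
\]
An adjacent pair determines $y$, so $\sum_ye_y\le p^{-5}$.
\end{proof}

We use balance in the following way. Let $\nu$ be balanced at level $\ell$, let $\mu$ be $\nu$ conditioned on that level, and let $\alpha>0$. Suppose that for each $y$ at level $\ell$ we have a possibly empty set $S(y)\subseteq[p]\setminus(v\cup y)$ with
\[
e^{w_\ell}\sum_{i\in v\setminus y}e^{\beta g_i(y)}\ge\alpha\sum_{j\in S(y)}e^{\beta g_j(y)}.
\]
Then $\sum_{i\in v\setminus y}\nu(y+i)\ge\alpha\sum_{j\in S(y)}\nu(y+j)-(1+\alpha)e_y$. Summing over $y$ gives
\begin{equation}\label{eq:transfer}
(\ell+1)\frac{\nu_{\ell+1}}{\nu_\ell}\ge\alpha\,\E_{x\sim\mu}\#\{a\in x\setminus v:\ a\in S(x-a)\}-(1+\alpha)p^{-2}.
\end{equation}

\subsection{Levels with a strong signal}
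Let $D_\ell=\log(ep/(k-\ell))\ge L$.

\begin{proposition}\label{prop:large}
W.h.p., for every $\ell<k$ with $w_\ell\ge4D_\ell$ and every $\nu$ balanced at level $\ell$, we have $\nu_{\ell+1}\ge\nu_\ell/\rho$.
\end{proposition}

\begin{proof}
Write $d=k-\ell$ and $D=D_\ell$. We claim that w.h.p., for all $\ell<k$:
\begin{itemize}
\item each $x$ at level $\ell$ has at least $d/2$ sites $a\in x\setminus v$ with $\beta g_a(x-a)\le D/2$;
\item each $y$ at level $\ell$ has at least $d/2$ sites $i\in v\setminus y$ with $\beta g_i(y)\ge-D/2$.
\end{itemize}
There are at most $e^{2dD}$ choices of $x$ or of $y$, and at most $2^d$ choices of a set of more than $d/2$ violating sites. By \eqref{eq:tail}, the failure probability at level $\ell$ is at most $2e^{3dD-625dD}\le2\rho^d$. The sum over $d\ge1$ is $o(1)$.

Now take $S(y)=\{j\notin v\cup y:\beta g_j(y)\le D/2\}$. Since $e^{4D}(d/2)e^{-D/2}\ge e^{2D}\cdot pe^{D/2}$, we may use $\alpha=e^{2D}$ in \eqref{eq:transfer}. This gives $\nu_{\ell+1}/\nu_\ell\ge e^{2D}d/(4k)\ge e^D\ge1/\rho$.
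\end{proof}

\subsection{Levels with a weak signal}
Put $R=\rho^{-1/10}$ and $\eta=R^{-1/2}$.

\begin{proposition}\label{prop:small}
Let $k\ge p^{1/3}$ and $\lambda\ge0$. W.h.p., for every $\ell\le\eta k$ and every $\nu$ balanced at level $\ell$,
\[
\nu_{\ell+1}\ge(1-o(1))\,\frac{\ell_0}{\ell+1}\,e^{w_\ell}\,\nu_\ell ,
\]
where the $o(1)$ is uniform in $\ell$ and $\nu$.
\end{proposition}

The proof needs three lemmas. Define the weights
\[
r_A(j)=\exp\bigl(\beta g_j(A)-\tfrac12\beta^2\kappa(|A|)\bigr)\quad(j\notin A),\qquad r_A(j)=0\quad(j\in A).
\]
For $j\notin A$ they have mean $1$ and second moment at most $e^{b^2}\le R^{1/4}$. Also define
\[
\hat r_A(j)=\min\{r_A(j),R\}+1/R\in[1/R,2R],\qquad S_y=\{j\notin v\cup y:\ r_y(j)\le R\}.
\]
The first lemma is a law of large numbers. It holds uniformly over states because $p\gg k$.

\begin{lemma}\label{lem:lln}
W.h.p., for all $y,y'$ and all $A\subseteq y\cap y'$,
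\begin{gather}
1-\eta\le\frac1p\sum_{j\in S_y}r_y(j)\le\frac1p\sum_{j\in[p]}\hat r_y(j)\le1+\eta,\label{eq:lln1}\\
\frac1p\sum_{j\in[p]}\frac{\hat r_y(j)\,\hat r_{y'}(j)}{\hat r_A(j)}\le(1+\eta)\exp\Bigl(\frac\theta k\,|(y\cap y')\setminus A|\Bigr).\label{eq:lln2}
\end{gather}
\end{lemma}

\begin{proof}
All summands lie in $[0,4R^3]$. So the indices in $v\cup y\cup y'$ contribute $O(\rho R^3)=o(\eta)$ to each average, and the remaining summands are independent.

Fix one remaining index $j$ and drop it from the notation. We have $\E\hat r_y\le1+1/R$ and $\E[r_y\one\{r_y\le R\}]\ge1-R^{-3/4}$. Let $\Delta=\beta^2(\kappa(|y\cap y'|)-\kappa(|A|))$, which lies between $0$ and $\theta|(y\cap y')\setminus A|/k$. The ratios $r_y/r_A$ and $r_{y'}/r_A$ are jointly independent of $r_A$. Each has mean $1$, and their product has mean $e^\Delta$. Hence
\[
\E[\hat r_y\hat r_{y'}\mid r_A]\le e^\Delta(r_A+1/R)^2,\qquad \E[\hat r_y\hat r_{y'}/\hat r_A\mid r_A]\le e^\Delta(r_A+1/R).
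\]
The second bound follows from the first if $r_A\le R$. If $r_A>R$, it holds because the ratio is at most $R+1/R$. So each remaining summand in \eqref{eq:lln2} has mean at most $e^\Delta(1+1/R)$.

By Hoeffding's inequality, each average deviates from its mean by $\eta/2$ with probability at most $2\exp(-p/(32R^7))=2\exp(-k\rho^{-3/10}/32)$. There are only $e^{O(kL)}$ triples $(y,y',A)$.
\end{proof}

For a tuple $z=(z_1,\dots,z_k)$ of distinct sites, write $A_m=\{z_1,\dots,z_m\}$, $x=A_k$ and $y=A_{k-1}$. Define
\[
Q(z)=\prod_{m=0}^{k-1}\frac{\hat r_{A_m}(z_{m+1})}{p}.
\]
Without truncation, this would be the Gibbs weight $p^{-k}e^{\beta G(x)-\beta^2/2}$. The next lemma says that a measure with the right one-site conditional laws is close to $Q$ in relative entropy.

\begin{lemma}\label{lem:entropy}
Assume \eqref{eq:lln1} and \eqref{eq:lln2}. Let $\mu$ be any probability measure on $\X$. Let $z$ be a uniform ordering of a sample from $\mu$, let $\tilde\mu$ be its law, and let $\mu(\cdot\mid y)$ be the law of $z_k$ given $y$. If $\delta=\E\|\mu(\cdot\mid y)-\hat r_y/p\|_1$, then
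\[
\E\log\frac{\tilde\mu(z)}{Q(z)}\le4kL(\delta+\eta).
\]
\end{lemma}

\begin{proof}
Here $W$ is fixed and expectations are over $z$. Fix $m<k$, let $A=A_m$, and define
\[
q(j)=\P(z_k=j\mid A),\qquad s(j)=\E[\hat r_y(j)\mid A]\in[1/R,2R].
\]
Given $y$, the set $A$ is independent of $z_k$. So $q=\E[\mu(\cdot\mid y)\mid A]$, and $\E\|q-s/p\|_1\le\delta$. Given $z_1,\dots,z_m$, each of the distinct sites $z_{m+1},\dots,z_k$ has law $q$, so $q\le1/(k-m)$. By the chain rule, the quantity to be bounded is the sum over $m$ of
\begin{equation}\label{eq:split}
\E\log\frac{p\,q(z_k)}{s(z_k)}+\E\log\frac{s(z_k)}{\hat r_A(z_k)}.
\end{equation}

\emph{The first term.} For $a,a'>0$ we have $a\log(a/a')\le(a-a')_+(1+\log(a/a'))$. So the first term is at most $\delta(1+\log\frac{pR}{k-m})$. Since $p^k/k!\le(ep/k)^k$, its sum over $m$ is at most $2\delta kL$.

\emph{The second term.} Let $u_y$ be the probability vector proportional to $\hat r_y$. By \eqref{eq:lln1}, $\E\|\mu(\cdot\mid y)-u_y\|_1\le\delta+\eta$. Also $|\log(s/\hat r_A)|\le\log(2R^2)\le L$. Replace $\mu(\cdot\mid y)$ by $u_y$, apply Jensen's inequality in $j$ only, and use \eqref{eq:lln2}. The second term is then at most
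\[
L(\delta+\eta)+\E\log\sum_ju_y(j)\frac{s(j)}{\hat r_A(j)}
\le L(\delta+\eta)+3\eta+\E\log\E'\exp\Bigl(\frac\theta k|(y\cap y')\setminus A|\Bigr).
\]
Here $\E'$ averages over a copy $y'$ of $y$ that is conditionally independent of $y$ given $A$.

Let $J=\{j:q(j)>4R/p\}$. On $J$ we have $q-s/p\ge q/2$. So $\P(z_k\in J)\le2\delta$, and $\E|y\cap J|\le2\delta k$. Let $\xi=|(y\cap y')\setminus(A\cup J)|/k\in[0,1]$. A site outside $A\cup J$ lies in $y'$ with probability at most $4\rho R$, so $\E'\xi\le4\rho R$. Using $e^{\theta\xi}\le1+e^\theta\xi$, we get
\[
\E\log\E'\exp\Bigl(\frac\theta k|(y\cap y')\setminus A|\Bigr)\le\frac\theta k\E|y\cap J|+4\rho Re^\theta\le2\theta\delta+\eta .
\]
By \eqref{eq:theta}, the second term of \eqref{eq:split} is at most $2L(\delta+\eta)$. Summing over $m$ finishes the proof.
\end{proof}

Let $n(x)=\#\{a\in x:r_{x-a}(a)>R\}$. Call $y$ \emph{poor} if $\sum_{i\in v\setminus y}r_y(i)<(1-1/L)k$. The last lemma shows that both kinds of atypical behavior are costly under $Q$.

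\begin{lemma}\label{lem:first}
If $k\ge p^{1/3}$, then w.h.p.
\[
\sum_{z:\ \ell(x)\le\eta k}Q(z)\exp\bigl(10L\,n(x)+kR^{-1/3}\one\{y\text{ is poor}\}\bigr)\le e^{\eta k}.
\]
\end{lemma}

\begin{proof}
Fix $z$ and take expectations over $W$. The weights $r_y(i)$ with $i\in v\setminus x$ are independent, nonnegative and of mean one, and there are between $(1-\eta)k$ and $k$ of them. If $y$ is poor, their sum is at least $k/(2L)$ below its mean. Chernoff's bound with $e^{-a}\le1-a+a^2/2$ shows that this has probability at most
\[
\exp\bigl(-k/(8L^2R^{1/4})\bigr)\le\exp(-kR^{-1/3}).
\]
These weights are independent of $(W_I)_{I\in x^t}$, which determines $Q(z)$ and $n(x)$. So the indicator term multiplies the expectation by at most $2$.

Next, bound $p^kQ(z)$ by $\prod_m(r_{A_m}(z_{m+1})+1/R)$ and expand the product. The fields $g_{z_{m+1}}(A_m)$ involve disjoint sets of entries of $W$. So each product of some of the weights $r_{A_m}(z_{m+1})$ is the density of a Gaussian translation, which adds $\beta k^{-t/2}$ to some entries of $W$. The coefficients of these densities sum to $(1+1/R)^k$.

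Under each translation, $\beta g_a(x-a)$ has mean at most $b^2$. If $r_{x-a}(a)>R$, then $\beta g_a(x-a)$ exceeds this mean by at least $\log R-b^2/2\ge L/20$. By \eqref{eq:tail}, the mean of $e^{10Ln(x)}$ under the translation is at most
\[
\sum_{J\subseteq x}e^{10L|J|-12.5L|J|}\le(1+\rho)^k.
\]
There are at most $p^k$ tuples, so the sum in the statement has mean at most $2e^{k/R+\rho k}$. This is $o(e^{\eta k})$, because $1/R+\rho=o(\eta)$ and $\eta k\ge k^{9/10}$. Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Work on the events of Lemmas~\ref{lem:lln} and~\ref{lem:first}. Let $\mu$ be $\nu$ conditioned on level $\ell$, and use the notation of Lemma~\ref{lem:entropy}.

We first bound $\delta$. Let $u'_y$ be the probability vector proportional to $r_y\one_{S_y}$. By \eqref{eq:lln1}, $\|u'_y-\hat r_y/p\|_1\le3\eta$. For every nonnegative vector $a$ and every $c\ge0$, the triangle inequality gives
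\[
\bigl\|a-\|a\|_1u'_y\bigr\|_1\le2\|a-cu'_y\|_1.
\]
Apply this to $a(j)=\P(A_{k-1}=y,\ z_k=j)$, which is $\mu(y+j)/k$ for $j\notin y$. If $y$ is at level $\ell$, then $\pi_\beta(y+j)$ is proportional to $r_y(j)$ on $S_y$. So a suitable $c$ gives $\|a-cu'_y\|_1\le\sum_{j\notin S_y}a(j)+e_y/(k\nu_\ell)$. For any other $y$, the vector $a$ vanishes on $S_y$, and we take $c=0$. Summing over $y$,
\[
\delta\le3\eta+2\P(z_k\notin S_y)+2p^{-2},\qquad \P(z_k\notin S_y)\le\frac{\ell+\E n(x)}k .
\]
Thus $\delta\le6\eta+2\E n(x)/k$.

By Jensen's inequality, every function $f$ satisfies $\E f\le\E\log(\tilde\mu/Q)+\log\sum_{z\in\operatorname{supp}\tilde\mu}Q(z)e^{f(z)}$. Lemmas~\ref{lem:entropy} and~\ref{lem:first} therefore give
\[
10L\,\E n(x)+kR^{-1/3}\P(y\text{ is poor})\le28\eta kL+8L\,\E n(x)+\eta k .
\]
It follows that $\E n(x)\le15\eta k$ and $\P(y\text{ is poor})\le29LR^{-1/6}=o(1)$. So with probability $1-o(1)$, the set $y$ is not poor and $z_k\in S_y$.

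Finally, apply \eqref{eq:transfer} with $S(y)=\emptyset$ for poor $y$ and $S(y)=S_y$ otherwise. By \eqref{eq:lln1}, we may take $\alpha=e^{w_\ell}\rho(1-1/L)/(1+\eta)$. The expectation in \eqref{eq:transfer} is $(1-o(1))k$, and $\rho k=\ell_0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:pos} and Theorem~\ref{thm:sharp}(1)}
Let $\nu$ be as in Lemma~\ref{lem:balance}. Call a level $\ell<k$ \emph{strong} if $w_\ell\ge4D_\ell$. By Proposition~\ref{prop:large}, every strong level has $\nu_\ell\le\rho\nu_{\ell+1}+p^{-3}$. So the strong levels have total mass $o(1)$.

\medskip\noindent\textbf{Case 1: $k<p^{1/3}$.} This case arises only in Theorem~\ref{thm:pos}. Here $\ell_1\le3$ and $\Lambda\ge\frac13\log p$. By \eqref{eq:w}, $w_\ell\ge e^{4t}3^{-t}\log p\ge4D_\ell$. All levels below $k$ are strong, and so $\nu(v)=1-o(1)$.

\medskip\noindent\textbf{Case 2: $k\ge p^{1/3}$.} In both theorems $\beta\lambda=\Omega(\lA^2)$, so $w_\ell=\Omega(\ell/\ell_1)$ for $\ell\ge\ell_1$. The definition of $\ell_1$ gives $\ell_1\le4\max\{\ell_0,\log p\}$, that is,
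\[
k/\ell_1\ge\tfrac14\min\{p/k,\ k/\log p\}.
\]
If $\eta k<\ell\le k/2$, then $D_\ell\le L+2=o(\eta k/\ell_1)$. If $\ell>k/2$ and level $\ell$ lies outside $\Rec$, then $D_\ell\le1+\min\{\sqrt{p/k},\log p\}=o(k/\ell_1)$. Thus every level above $\eta k$ is strong or lies in $\Rec$.

It remains to treat $\ell\le\eta k$. Let $s_\ell=(1-o(1))\ell_0e^{w_\ell}/(\ell+1)$ be the factor in Proposition~\ref{prop:small}. We claim that
\begin{equation}\label{eq:product}
\prod_{\ell\le\eta k}\min\{1,s_\ell\}\ge1/p .
\end{equation}

For Theorem~\ref{thm:pos}, write $u=(\ell+1)/\ell_1$. By \eqref{eq:w}, $s_\ell\ge\exp(e^{4t}\Lambda u^{t-1}-\Lambda)/(2u)$. This is at least $1$ if $u\ge e^{-4}$, and at least $e^{3-\Lambda}$ otherwise. So \eqref{eq:product} holds if $\Lambda\le3$. If $\Lambda>3$, note that $\ell_1\ge2$, so $\ell_1-1\ge\ell_1/2\ge e\ell_0$. Minimality of $\ell_1$ gives $(\ell_1/2)(\Lambda-\log2)<\log p$, and hence $\ell_1\Lambda\le3\log p$. The product is then at least $\exp(-e^{-4}\ell_1\Lambda)\ge1/p$.

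For Theorem~\ref{thm:sharp}(1), write $u=(\ell+1)/\ell_0$. If $u\le1/2$, then $s_\ell\ge1$. Otherwise,
\[
w_\ell\ge\frac{t\beta\lambda\ell^{t-1}}{k^t}\ge(1+\eps-o(1))\frac{u^{t-1}}{e(t-1)}.
\]
Since $\log u\le u^{t-1}/(e(t-1))$, again $s_\ell\ge1$. This proves \eqref{eq:product}.

Now suppose that $\nu_\ell\ge p^{-2}$ for some $\ell\le\eta k$. By \eqref{eq:product} and induction, all later levels up to $\lfloor\eta k\rfloor+1$ have mass at least $p^{-3}$ and are balanced. Proposition~\ref{prop:large} then gives $\nu_{\lfloor k/2\rfloor}\ge p^{-3}2^{k/3}>1$, which is impossible. So the levels up to $\eta k$ have total mass $o(1)$, and $\nu(\Rec)=1-o(1)$. \qed

\section{Proofs of the Negative Results}

We keep the notation $g_j$ and $\sigma$, but drop the restriction on $\beta$. We use three standard Gaussian facts \cite[Chapter 2]{AT07}.
\begin{itemize}
\item $\E\max_\X G\le2\sqrt{kL}$ and $\E\max_\X|G|\le3\sqrt{kL}$.
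\item An $a$-Lipschitz function of a standard Gaussian vector exceeds its mean by $u$ with probability at most $e^{-u^2/(2a^2)}$.
\item (Sudakov--Fernique.) If centered Gaussian vectors $Z,Z'$ satisfy $\E(Z_x-Z_{x'})^2\le\E(Z'_x-Z'_{x'})^2$ for all $x,x'$, then $\E\max_x(m_x+Z_x)\le\E\max_x(m_x+Z'_x)$ for every fixed vector $m$.
\end{itemize}

\subsection{Response to an external field}
For $h>0$ and $\beta\in(0,\infty]$, let $x^*$ be the almost surely unique maximizer of $G+U$, where
\[
U(x)=h\,\ell(x)+\gamma_x/\beta
\]
and the $\gamma_x$ are independent standard Gumbel variables, independent of $W$. We set $\gamma_x/\infty=0$. For finite $\beta$, the Gumbel-max identity says that the law of $x^*$ given $W$ is proportional to $e^{\beta G(x)+\beta h\ell(x)}$. The key point is that the next bound does not involve $\beta$.

\begin{proposition}\label{prop:response}
Let $\zeta=h\sqrt{kL}$. For all $K\ge1$ and $m>0$,
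\[
\P(\ell(x^*)\ge m)\le\frac1K+\frac{3\ell_0}{m}\exp\Bigl(9Kt\zeta+\frac{\zeta^2}{2L}\Bigr).
\]
\end{proposition}

We first show that the local fields of $x^*$ are of order $\sigma\sqrt L$.

\begin{lemma}[Flatness]\label{lem:flat}
Let $B=9Kt\sigma\sqrt L$. There is an event $\mathcal E$ of probability at least $1-1/K$ such that, for each $i\in[p]$,
\[
\P\bigl(\mathcal E,\ i\in x^*,\ g_i(x^*-i)>B\bigr)\le\rho .
\]
\end{lemma}

\begin{proof}
Condition on $U$. Let $G',g'_i$ be defined from an independent copy $W'$ of $W$, and let $\E'$ average over $W'$. Put
\[
\Psi=\E'\max\bigl(G+U+\sqrt{t/k}\,G'\bigr)-\max(G+U)\ge0 .
\]
The process $G+\sqrt{t/k}\,G'$ has the law of $\sqrt{1+t/k}\,G$. Hence
\[
\E\Psi\le\bigl(\sqrt{1+t/k}-1\bigr)\E\max G\le t\sqrt{L/k}\le t\sigma\sqrt L.
\]
Let $\mathcal E=\{\Psi\le Kt\sigma\sqrt L\}$. By Markov's inequality, $\P(\mathcal E)\ge1-1/K$.

Fix $i$, and let $W^{(i)}$ be the vector of the entries of $W$ whose index contains $i$. For $x\ni i$, write $G(x)+U(x)=a(x)+g(x)$, where $g(x)=g_i(x-i)$. Then $a(x)$ does not depend on $W^{(i)}$, and $g(x)=\langle W^{(i)},\phi_x\rangle$ for a fixed vector $\phi_x$ of norm $\sigma$. With $g'(x)=g'_i(x-i)$, define
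\[
M(s)=\max_{x\ni i}\bigl(a(x)+s\,g(x)\bigr),\qquad \tilde M=\E'\max_{x\ni i}\bigl(a(x)+g(x)+g'(x)\bigr).
\]
Given the other entries, $M(\sqrt2)-\tilde M$ is a mean-zero, $(1+\sqrt2)\sigma$-Lipschitz function of $W^{(i)}$. So it exceeds $4\sigma\sqrt L$ with probability at most $\rho$.

For $x,x'\ni i$, consider the tuples in $x^t\setminus(x\cap x')^t$. Every site of $x$ occurs in at least as many of them as $i$ does, and each tuple contains at most $t$ sites. So at most a fraction $t/k$ of them contain $i$. This means that
\[
\E(g'(x)-g'(x'))^2\le\frac tk\,\E(G'(x)-G'(x'))^2 .
\]
The Sudakov--Fernique inequality, applied given $W$, yields $\tilde M\le\Psi+\max(G+U)$. If $i\in x^*$, then $\max(G+U)=M(1)$, and therefore
\[
(\sqrt2-1)\,g(x^*)\le M(\sqrt2)-M(1)\le\Psi+M(\sqrt2)-\tilde M .
\]
Since $(Kt+4)/(\sqrt2-1)\le9Kt$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:response}]
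Fix $i\in v$. We trade the external field at $i$ for a translation of $W^{(i)}$. Keep the notation of the last proof, and condition on everything except $W^{(i)}$. This fixes $M^-=\max_{x\not\ni i}(G+U)(x)$.

For $x\ni i$, let $C_x$ be the set of values of $W^{(i)}$ for which $x$ is the unique maximizer of $a+g$ among the states containing $i$. Define
\[
E_x=C_x\cap\{a(x)+g(x)>M^-,\ g(x)\le B\},\qquad E'_x=C_x\cap\{a(x)-h+g(x)>M^-\}.
\]
Translation by $h\phi_x/\sigma^2$ raises $g(x)$ by $h$, and raises every other $g(x')$ by at most $h$. So it maps $E_x$ into $E'_x$. It divides the Gaussian density by $\exp(hg(x)/\sigma^2+h^2/(2\sigma^2))$. On $E_x$ this factor is at most $\Gamma:=\exp(9Kt\zeta+\zeta^2/(2L))$, because $\sigma^2\ge1/k$. Thus $\P(E_x)\le\Gamma\,\P(E'_x)$.

The events $E'_x$ are disjoint. Up to a null set, their union is the event that $i$ belongs to the maximizer when the field acts only on $v-i$. Remove the conditioning. In that model the $p-k+1$ sites outside $v-i$ are exchangeable, so the union has probability at most $k/(p-k+1)\le2\rho$. Together with Lemma~\ref{lem:flat}, this gives $\P(\mathcal E,\ i\in x^*)\le\rho+2\Gamma\rho\le3\Gamma\rho$. Summing over $i\in v$ gives $\E[\ell(x^*)\one_{\mathcal E}]\le3\Gamma\ell_0$, and Markov's inequality finishes the proof.
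\end{proof}

\subsection{Proof of Theorem~\ref{thm:neg}}
Write $\Lambda_\ell=\log(\ell/\ell_0)$, so that $\omega(1)=\Lambda_\ell\le L$, and write $\pi^0=\pi^0_\beta$. Averaged over $W$, the measure $\pi^0$ is uniform. So $\E\,\pi^0(\ell(x)\ge\ell)\le\binom k\ell\rho^\ell\le e^{-\ell(\Lambda_\ell-1)}$, and w.h.p.
\begin{equation}\label{eq:entropic}
\pi^0(\ell(x)\ge\ell)\le e^{-3\ell\Lambda_\ell/4}.
\end{equation}
In particular, the chain w.h.p.\ starts below level $\ell$. Since the level changes by at most one per step, it suffices to show that the chain avoids level $\ell$.

Take $h=4V(\ell)/\ell$. The hypothesis on $\lambda$ says that $\zeta=o(\Lambda_\ell)$. Choose $K\to\infty$ so slowly that $K\zeta=o(\Lambda_\ell)$. Proposition~\ref{prop:response} gives
\begin{equation}\label{eq:xstar}
\P(\ell(x^*)\ge\ell/4)\le1/K+12e^{-(1-o(1))\Lambda_\ell}=o(1).
\end{equation}

Suppose that $\beta=\infty$. By \eqref{eq:xstar}, w.h.p.\ every $x$ at level $\ell$ has $G(x)+h\ell\le\max G+h\ell/4$. This says that $H(x)\le\max G-2V(\ell)$. The chain starts with $H\ge\max G$, so it never reaches level $\ell$.

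Now suppose that $\beta<\infty$, and let $Z_h=\sum_xe^{\beta G(x)+\beta h\ell(x)}$ and $Z_0=\sum_xe^{\beta G(x)}$. By \eqref{eq:xstar}, w.h.p.\ the levels below $\ell/4$ carry at least half of $Z_h$. Then $Z_h\le2e^{\beta h\ell/4}Z_0$, and
\[
\pi^0(\ell(x)=\ell)\le e^{-\beta h\ell}Z_h/Z_0\le2e^{-3\beta V(\ell)} .
\]
Since $V\ge0$, the initial law $\pi^0$ is bounded by the stationary measure $e^{\beta H}/Z_0$. So is the law of the chain at every later time. Hence the probability of being at level $\ell$ at any given time is at most
\[
e^{\beta V(\ell)}\pi^0(\ell(x)=\ell)\le2e^{-\beta V(\ell)/2-3\ell\Lambda_\ell/8},
\]
where we took the geometric mean of the last bound and \eqref{eq:entropic}. A union bound over $e^{\ell\Lambda_\ell/4}$ steps completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(2)}
Let $\nu=\pi^0_\beta$ and $I(u)=u\log u-u+1$. The Chernoff bound for the hypergeometric law \cite{Hoe63} gives $\E\nu_\ell\le e^{-\ell_0I(\ell/\ell_0)}$. So w.h.p.
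\begin{equation}\label{eq:annealed}
\nu_\ell\le p^2e^{-\ell_0I(\ell/\ell_0)}\quad\text{for all }\ell .
\end{equation}
Since $\ell_0=\omega(\log p)$, the heaviest level of $\nu$, which has mass at least $1/(k+1)$, is $(1+o(1))\ell_0$.

In the model with $\lambda=0$, the measure $\nu$ is balanced at every level. Apply Proposition~\ref{prop:small} repeatedly, from the heaviest level up to $\ell'=\lceil u_*\ell_0\rceil\le\eta k$, where $u_*=e^{1/(t-1)}$. Since $I(u)=\int_1^u\log s\,ds$, we obtain
\begin{equation}\label{eq:quenched}
\nu_{\ell'}\ge e^{-\ell_0I(u_*)-o(\ell_0)}.
\end{equation}

We have $\beta V(u\ell_0)=a\ell_0u^t/t$ with $a\le(1-\eps)/(e(t-1))$. So for some $c=c(\eps,t)>0$, we have $au^{t-1}-\log u\le-\eps/(2(t-1))$ on $[u_*,u_*+c]$. Let $\ell''=\lceil(u_*+c)\ell_0\rceil$. By \eqref{eq:annealed} and \eqref{eq:quenched},
\[
\frac{\pi_\beta(\ell(x)=\ell'')}{\pi_\beta(\ell(x)=\ell')}\le\exp\Bigl(\ell_0\int_{u_*}^{u_*+c}(au^{t-1}-\log u)\,du+o(\ell_0)\Bigr)=e^{-\Omega(\ell_0)} .
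\]
By stationarity, this ratio bounds the probability that the chain is at level $\ell''$ at any given time. A union bound completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:cold}}
The chain without signal has bounded total entropy production, however long it runs. By symmetry, very little of it occurs on moves that involve $v$. We show that the signal can then have little effect. In this proof $v$ is uniformly random.

The hypothesis gives $\ell_0\le p^{-c}$, so $\lA^2=\Theta(k^t\log p)$. Choose $\ell\to\infty$ so slowly that $\ell=o(k)$ and $K:=e^{\beta V(\ell)}=p^{o(1)}$. Let $\mathcal B=\{x:\ell(x)\ge\ell\}$ and $U(x)=\beta V(\min\{\ell(x),\ell\})$. Let $P^0$ and $P$ be the Metropolis kernels for $e^{\beta G}$ and $e^{\beta G+U}$. The chain of the theorem follows $P$ until it enters $\mathcal B$. We start from the uniform law $\mu$, and kill the chain with probability $q=p^{-c\ell/2}$ before each step.

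\emph{The chain without signal.} Define its occupation measure and flow by
\[
m=\sum_{s\ge0}(1-q)^s\mu(P^0)^s,\qquad F(x,x')=(1-q)\,m(x)P^0(x,x').
\]
They depend only on $W$, and $qm$ is a probability measure. Since $m=\mu+(1-q)mP^0$, every function $\psi$ satisfies
\begin{equation}\label{eq:flow}
\mu(\psi)=q\,m(\psi)+\sum_{\{x,x'\}}\bigl(F(x,x')-F(x',x)\bigr)\bigl(\psi(x)-\psi(x')\bigr),
\end{equation}
where the sum is over the edges of the Johnson graph. Put $\xi_{xx'}=(\sqrt{F(x,x')}-\sqrt{F(x',x)})^2$. For $\psi=\log(qm/\pi^0_\beta)$, reversibility gives $\psi(x)-\psi(x')=\log(F(x,x')/F(x',x))$. Since $(\sqrt a-\sqrt{a'})^2\le(a-a')\log(a/a')$,
\begin{equation}\label{eq:dissipation}
\sum_{\{x,x'\}}\xi_{xx'}\le\mu(\psi)-q\,m(\psi)=\KL(\mu\|\pi_\beta^0)-\KL(\mu\|qm)-\KL(qm\|\pi_\beta^0)\le2\beta\max|G| .
\end{equation}

\emph{The chain with signal.} Let $N$ be the number of visits of the killed $P$-chain to $\mathcal B$, counting time $0$. Let $u(x)=-\log\E_xe^{-N}\ge0$. Conditioning on the first step gives
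\[
(e-1)\one_{\mathcal B}(x)=q\bigl(e^{u(x)}-1\bigr)+(1-q)\sum_{x'}P(x,x')\bigl(e^{u(x)-u(x')}-1\bigr).
\]
We sum this identity against $m(x)e^{U(x)}$. For adjacent states, $e^{U(x)}P(x,x')=a_{xx'}P^0(x,x')$, where
\[
a_{xx'}=\frac{\min\{e^{\beta G(x)+U(x)},e^{\beta G(x')+U(x')}\}}{\min\{e^{\beta G(x)},e^{\beta G(x')}\}}\in[1,K].
\]
This factor is symmetric, and it equals $1$ unless $x\cup x'$ meets $v$. We obtain
\[
(e-1)K\,m(\mathcal B)\ge q\,m(u)+\sum_{\{x,x'\}}a_{xx'}S_{xx'},
\]
where $S_{xx'}=F(x,x')(e^{d}-1)+F(x',x)(e^{-d}-1)$ and $d=u(x)-u(x')$.

We have $S_{xx'}\ge(F(x,x')-F(x',x))d$, and also $S_{xx'}\ge-\xi_{xx'}$ by the AM--GM inequality. Write $aS=S+(a-1)S$, and use the first bound on the first term and the second bound on the second. By \eqref{eq:flow} with $\psi=u$,
\[
\mu(u)\le(e-1)K\,m(\mathcal B)+K\sum_{\{x,x'\}:\ (x\cup x')\cap v\ne\emptyset}\xi_{xx'} .
\]

Now average over $v$. A fixed state lies in $\mathcal B$ with probability at most $\ell_0^\ell\le p^{-c\ell}$, and a fixed edge meets $v$ with probability at most $2\ell_0$. Averaging over $W$ as well and using \eqref{eq:dissipation},
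\[
\E\,\mu(u)\le2Kp^{-c\ell/2}+12K\ell_0\beta\sqrt{kL}=o(1).
\]
Since $(1-e^{-1})\P_x(N\ge1)\le1-e^{-u(x)}\le u(x)$, the killed chain w.h.p.\ never visits $\mathcal B$. It survives for $q^{-1/2}=p^{\omega(1)}$ steps w.h.p., and the theorem follows. \qed

\end{document}
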